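# Reachability in Petri nets with one zero test: one counter per level of the fast-growing hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in Petri nets, or in vector addition systems with states (VASS), is Ackermann-complete, and it remains so when one counter may be tested for zero. For fixed dimension the known bounds differ by a factor of two. Reachability in $d$-dimensional VASS belongs to the fast-growing class $\mathcal F_d$, while $\mathcal F_k$-hardness has been shown in dimensions $6k$, $3k+2$, $2k+4$ and $2k+3$. All these constructions spend at least two counters per level.

We show that one counter per level suffices as soon as a single counter may be tested for zero: reachability is then $\mathcal F_k$-hard in dimension $k+10$. With a reset or a transfer in place of the test, dimension $k+11$ suffices. The proof does not use nested multipliers. It records a whole counter valuation in the binary expansion of one ratio, and uses that ratio to simulate zero tests for as long as the valuation decreases lexicographically.

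## 1 Introduction

A $d$-dimensional *vector addition system with states* (VASS) is a finite automaton that increments and decrements $d$ nonnegative counters. VASS are equivalent to Petri nets [10]. Their *reachability problem* asks whether some run leads from one given configuration to another.

What separates VASS from Minsky machines is the absence of zero tests. If two counters may be tested, reachability is undecidable [14]. If only one may be tested, it is decidable [15, 2]. VASS with one zero test, that is, Petri nets whose inhibitor arcs all leave the same place, thus lie at the border of decidability. We study how the complexity of this model depends on the dimension.

**Brief history of the problem.** For plain VASS, Leroux and Schmitz [13] proved an Ackermannian upper bound, and membership in $\mathcal F_{d+4}$ in dimension $d$. Fu, Yang and Zheng [8] improved the latter to $\mathcal F_d$. For VASS with one zero test, Guttenberg, Czerwiński and Lasota [9] obtained an Ackermannian upper bound that is primitive recursive in every fixed dimension.

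The first non-elementary lower bound is due to Czerwiński, Lasota, Lazić, Leroux and Mazowiecki [5]. Ackermann-hardness was then proved by Czerwiński and Orlikowski [6] and by Leroux [12]. The dimension sufficient for $\mathcal F_k$-hardness was $6k$ in [6]. Lasota [11] lowered it to $3k+2$, Leroux [12] to $2k+4$, and Czerwiński, Jecker, Lasota, Leroux and Orlikowski [4] to $2k+3$. The last paper also shows that a full pushdown stack brings it down to $k/2+6$. Exact complexities are known in very small dimensions, most recently in dimension three [3].

Lasota [11] asks where the truth lies between one and two counters per level. To our knowledge, no lower bound with fewer than two counters per level was known even with a zero test.

**Our contribution.** We prove that reachability in VASS with one zero test is $\mathcal F_k$-hard in dimension $k+10$. In dimension $d$ this raises the lower bound from about level $d/2$ to level $d-10$, within an additive constant of the $\mathcal F_d$ upper bound for plain VASS. One consequence is that no technique which tolerates a single zero test can lower that upper bound by more than ten levels.

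We do not close the gap for plain VASS, and we prove no new upper bound. Section 7 explains where the zero test is needed.

We borrow several ideas:

- Correctness of a run is enforced by an inequality that is tight only for faithful runs. This is the principle of the *ratio technique* of [5], also used in [6, 11, 4].
- The clocks of Section 3 are a variant of the Hardy computations used by Schnoebelen [17].
- Our encoding of a well-order by dyadic rationals is reminiscent of fusible numbers [7].

The new ingredients are the *exchangers* of Section 4 and the *potential* of Section 5. They replace the nested amplifiers of the earlier proofs.

## 2 The reachability problem

**Counter programs.** As in [5, 6, 11], we present VASS as *counter programs*, so that the dimension is the number of counters. A program is a sequence of commands of four kinds:

```
x += 1          increment
x -= 1          decrement; blocks if x = 0
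zero? x         zero test; blocks if x > 0
goto L or L'    nondeterministic jump
```

We call commands of the first three kinds *operations*. We abbreviate $c$ consecutive increments or decrements by `x += c` or `x -= c`. The construct `loop` repeats its body a nondeterministically chosen number of times, possibly zero. The construct `for` is a macro, unrolled when the program is written down.

A run is *complete* if it reaches the end of the program. For a set $X$ of counters, a complete run is *$X$-zeroing* if it ends with all counters of $X$ equal to $0$. We write $\mathbf 0$ for the valuation in which all counters are $0$. A program has *one zero test* if all its zero tests concern the same counter.

**The reachability problem.** We consider the following formulation.

> **Input:** a program $\mathcal P$ with one zero test, and a set $X$ of its counters.
>
> **Question:** does $\mathcal P$ have an $X$-zeroing run from $\mathbf 0$?

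Appending loops that drain the counters outside $X$ reduces this to reachability of a single configuration, in the same dimension.

**Fast-growing hierarchy.** Let $A_1(n)=2n$ and $A_{i+1}(n)=A_i^n(1)$, where the exponent denotes iteration. Let $\mathcal{FF}_i$ be the class of functions computable in time $A_i^c(n)$ for some constant $c$. The class $\mathcal F_k$ consists of the problems decidable in time $A_k(p(n))$ for some $p\in\mathcal{FF}_{k-1}$. Hardness for $\mathcal F_k$ is meant with respect to reductions in $\mathcal{FF}_{k-1}$ [16]. For $k\ge3$ these include all elementary reductions, so it does not matter whether constants are written in unary or in binary.

**Dimension-parametric lower bound.** Our main result is the following.

**Theorem 1.** *Let $k\ge3$. The reachability problem for programs with $k+10$ counters and one zero test is $\mathcal F_k$-hard.*

A *reset* sets a counter to $0$. A *transfer* moves the whole content of one counter to another.

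**Corollary 2.** *Let $k\ge 3$. Reachability is $\mathcal F_k$-hard for programs with $k+11$ counters and no zero tests in which one counter may be reset. The same holds if, instead, one fixed counter may be transferred to another fixed counter.*

Both proofs are in Section 6.

**Idea of the construction.** The ratio technique keeps two large counters in a prescribed proportion and uses that proportion to certify one loop. Nested loops need nested ratios, and this costs extra counters at every level.

We use one ratio for all levels. Two counters, the *debt* $\mathsf x$ and the *credit* $\mathsf y$, satisfy $\mathsf y=\Psi(a)\cdot\mathsf x$ in a faithful run. Here $a$ is the valuation of the simulated counters, and the potential $\Psi(a)$ is a weighted sum of the numbers
$$2^{-a_1},\qquad 2^{-a_1-a_2},\qquad 2^{-a_1-a_2-a_3},\qquad\dots$$
Each simulated step divides the debt by a constant. It pays for this with credit, at a price computed from $a$, so that the ratio becomes the potential of the next valuation.

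The price can only be computed weakly, but every error makes it higher. The program could also leave part of the debt undivided. That is a loss too, because each step decreases $a$ lexicographically and so increases the potential. The initial credit is exactly enough to clear the debt, so a successful run has no losses at all. A zero test on a simulated counter can therefore be implemented by a surcharge that vanishes exactly when the counter is $0$.

The one real zero test only checks that the scratch space is empty after each step.

## 3 Clocks

Fix $k\ge2$. A *clock* is a vector $(a_1,\dots,a_{k+1})\in\mathbb N^{k+1}$. For $1\le j\le k$, *tick $j$* maps it to
$$(a_1,\ \dots,\ a_{j-1},\ \ a_j-1,\ \ a_{j+1}+\dots+a_{k+1}+2,\ \ 0,\ \dots,\ 0).$$
The tick is *enabled* if $a_j>0$. For instance, for $k=2$ the ticks $1,2,2$ give
$$(1,0,0)\to(0,2,0)\to(0,1,2)\to(0,0,4).$$

Every tick decreases the clock lexicographically and increases the sum of its entries by $1$. Let $T_k(N)$ be the greatest length of a sequence of enabled ticks starting from $(N,0,\dots,0)$. It is finite by König's lemma.

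**Claim 3.** $T_k(n+3)\ge A_k(n)$ *for all $n\ge1$.*

*Proof.* Define $H_1(p)=p+2$ and $H_{i+1}(p)=H_i^{p+2}(0)$. By induction, every $H_i$ is nondecreasing, $H_i(p)\ge p+2$, and $H_{i+1}(p)\ge 2p+4$. Moreover $H_{i+1}(p)\ge A_i(p)$ for $p\ge1$. This is clear for $i=1$, and the induction step is
$$H_{i+2}(p)=H_{i+1}^p\big(H_{i+1}^2(0)\big)\ge A_i^p(1)=A_{i+1}(p).$$

Next let $1\le i\le k$ and $j=k+1-i$. We show by induction on $i$ that enabled ticks lead
$$\text{from }\ (a_1,\dots,a_{j-1},a_j+1,0,\dots,0,p)\quad\text{to}\quad(a_1,\dots,a_j,0,\dots,0,H_i(p)).$$
For $i=1$, use tick $k$. For $i>1$, tick $j$ sets entry $j+1$ to $p+2$ and all later entries to $0$. We then apply the induction hypothesis $p+2$ times.

Applying this $n+3$ times with $i=k$, we pass from $(n+3,0,\dots,0)$ to a clock whose sum of entries is
$$H_k^{n+3}(0)=H_k(H_{k+1}(n))\ge 2A_k(n)+4.$$
The number of ticks used is therefore at least $2A_k(n)+4-(n+3)\ge A_k(n)$. ∎

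The technical core of the paper is a simulation of two-counter machines running against such a clock.

**Theorem 4.** *Fix $k\ge2$. Let $N\ge1$, and let $\mathcal P$ be a program with two counters, both of which may be tested for zero. In time polynomial in $|\mathcal P|$ and $2^N$ one can compute a program $\mathcal P'$ with $k+10$ counters, including $\mathsf x$ and $\mathsf z$, that tests only $\mathsf z$ and for which the following are equivalent:*

1. *$\mathcal P$ has a complete run from $\mathbf 0$ with at most $T_k(N)$ operations;*
2. *$\mathcal P'$ has an $\{\mathsf x,\mathsf z\}$-zeroing run from $\mathbf 0$;*
3. *$\mathcal P'$ has an $\{\mathsf x\}$-zeroing run from $\mathbf 0$.*

The proof is in Section 5.

## 4 Exchangers

In this section we construct a program without zero tests that converts credit into *tickets*, at a price determined by $m$ other counters. It needs only five scratch counters, whatever the value of $m$.

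**Price functions.** Fix integers $m\ge1$ and $M\ge2$. For $a\in\mathbb Z^m$ write
$$s_i(a)=a_1+\dots+a_i,\qquad s_0(a)=0.$$
A *price function* is a function of the form
$$\rho(a)=\sum_{i=1}^m\gamma_i\,2^{-s_i(a)},\qquad\text{where the }\gamma_i\text{ are integers and }1\le\gamma_i<M. \tag{1}$$

**The construction.** The *exchanger* $\mathcal E[\rho]$ uses counters $\mathsf a_1,\dots,\mathsf a_m$, the credit $\mathsf y$, and the *scratch counters* $\mathsf v,\mathsf v',\mathsf u_0,\mathsf u_1,\mathsf r$. Subscripts of $\mathsf u$ are taken modulo $2$. The tickets are delivered in $\mathsf u_m$.

```
Program E[ρ]
1: loop   y -= 1    v += 1
2: for i = 1, ..., m
3:     loop
4:         a_i -= 1    r += 1
5:         loop   v  -= 1    v' += 2
6:         loop   v' -= 1    v  += 1
7:     loop   r -= 1    a_i += 1
8:     loop   v -= γ_i·M^(m-i+1)    u_(i-1) -= 1    u_i += M
```

For $i=1$, the decrement of $\mathsf u_{i-1}$ in line 8 is omitted. We call lines 3–8, for a given $i$, *stage $i$*.

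Intuitively, stage $i$ doubles $\mathsf v$ up to $\mathsf a_i$ times, and then restores $\mathsf a_i$. At that point a token of $\mathsf v$ has cost at least $2^{-s_i(a)}$ credit. Line 8 charges the $i$th summand of (1) to the tickets under construction. It also multiplies their number by $M$, which makes skipping a stage unprofitable.

**Correctness.** A valuation is *clean* if all scratch counters are $0$. The first lemma says that tickets cannot be bought below their price, and that the counters $\mathsf a_i$ can only be corrupted in one direction.

**Lemma 5.** *Consider a complete run of $\mathcal E[\rho]$ from a clean valuation in which $(\mathsf a_1,\dots,\mathsf a_m)=a$. Suppose it ends with $(\mathsf a_1,\dots,\mathsf a_m)=\tilde a$ and $\mathsf u_m=t$. Then:*

1. *$s_i(\tilde a)\le s_i(a)$ for all $i$;*
2. *the run decreases $\mathsf y$ by at least $\rho(a)\,t$.*

*Proof.* Write $s_i$ for $s_i(a)$. Stages $1,\dots,i$ preserve the sum $\mathsf a_1+\dots+\mathsf a_i+\mathsf r$, which is initially $s_i$. Later stages do not touch $\mathsf a_1,\dots,\mathsf a_i$. This proves the first part.

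For the second part, define
$$\pi_i=M^{m-i}\sum_{h=1}^{i}\gamma_h2^{-s_h}\qquad(0\le i\le m).$$
Then $\pi_0=0$ and $\pi_m=\rho(a)$. For $1\le i\le m$ we have
$$M\pi_i=\pi_{i-1}+\gamma_iM^{m-i+1}2^{-s_i}. \tag{2}$$
For $i\ge2$ we have $\gamma_i2^{-s_i}\le(M-1)\gamma_12^{-s_1}$. So the last summand in (2) is at most $(M-1)\pi_{i-1}$, and hence
$$\pi_1\ge\pi_2\ge\dots\ge\pi_m. \tag{3}$$

We assign a positive *worth* to the tokens of each of $\mathsf v,\mathsf v',\mathsf u_0,\mathsf u_1$. The *wealth* is $\mathsf y$ plus the total worth of these tokens. Worths will be lowered during the run but never raised, and lowering a worth cannot increase the wealth.

Initially tokens of $\mathsf v$ and $\mathsf v'$ are worth $1$, and tokens of $\mathsf u_0$ and $\mathsf u_1$ are worth $\pi_1$. We maintain the invariant that tokens of $\mathsf v$ and $\mathsf v'$ are worth $2^{-s_{i-1}}$ on entering stage $i$. We now check that each iteration of lines 1, 5, 6 and 8 preserves the wealth.

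- In line 1, a unit of credit is replaced by a token of worth $1$.
- Each time line 5 is entered, halve the worth for $\mathsf v'$. Each time line 6 is entered, halve the worth for $\mathsf v$. Iterations of both lines then preserve the wealth, and the two worths are equal again afterwards.
- Counter $\mathsf a_i$ is untouched before stage $i$, so the loop in line 3 is iterated at most $a_i$ times. On leaving it, the common worth for $\mathsf v$ and $\mathsf v'$ is at least $2^{-s_i}$. Lower it to $2^{-s_i}$.
- On entering line 8 in stage $i$, set the worth for $\mathsf u_i$ to $\pi_i$. Its previous worth was $\pi_1$ or $\pi_{i-2}$, so by (3) this is not a raise. If $i\ge2$, the worth for $\mathsf u_{i-1}$ is $\pi_{i-1}$. By (2), each iteration of line 8 preserves the wealth.

Lines 4 and 7 do not affect the wealth. So the final wealth is at most the initial wealth, which is the initial value of $\mathsf y$. The final wealth is at least the final value of $\mathsf y$ plus $\pi_mt=\rho(a)t$. ∎

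The second lemma says that the price can be attained.

**Lemma 6.** *Consider a clean valuation with $(\mathsf a_1,\dots,\mathsf a_m)=a$. Let $t\in\mathbb N$ be divisible by $2^{s_m(a)}M^m$, and assume $\mathsf y\ge\rho(a)t$. Then $\mathcal E[\rho]$ has a complete run whose only net effect is to decrease $\mathsf y$ by $\rho(a)t$ and to set $\mathsf u_m$ to $t$.*

*Proof.* Again write $s_i$ for $s_i(a)$. Iterate line 1 exactly $\rho(a)t$ times; this is an integer. In stage $i$, iterate line 3 exactly $a_i$ times, each time emptying $\mathsf v$ in line 5 and $\mathsf v'$ in line 6. Empty $\mathsf r$ in line 7, and iterate line 8 exactly $t/M^{m-i+1}$ times.

By induction on $i$, on entering line 8 in stage $i$ we have
$$\mathsf v=t\sum_{h=i}^m\gamma_h\,2^{s_i-s_h},$$
and, if $i\ge 2$, also $\mathsf u_{i-1}=t/M^{m-i+1}$. Line 8 subtracts $\gamma_it$ from $\mathsf v$, empties $\mathsf u_{i-1}$, and sets $\mathsf u_i$ to $t/M^{m-i}$. After stage $m$ we have $\mathsf u_m=t$, and the other scratch counters are $0$. ∎

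## 5 Simulating a clocked program (Proof of Theorem 4)

Let $m=k+3$. The counters $\mathsf a_1,\dots,\mathsf a_{k+1}$ hold the clock, and $\mathsf a_{k+2},\mathsf a_{k+3}$ are the two counters of $\mathcal P$. We fix the constants
$$K=2^{m+2},\qquad M=K^2,\qquad w_i=2^{m+2-i}\quad(1\le i\le m).$$
Each $w_i$ is a multiple of $4$ between $4$ and $K/2$, and $w_j>w_{j+1}+\dots+w_m$ for every $j$.

**Steps.** A *step* is a pair $e=(j,\mathit{op})$, where $1\le j\le k$ and $\mathit{op}$ is an operation on $\mathsf a_{k+2}$ or $\mathsf a_{k+3}$.

For $a\in\mathbb N^m$, let $e(a)\in\mathbb Z^m$ be obtained by applying the formula for tick $j$ to the first $k+1$ entries and $\mathit{op}$ to the last two. A zero test changes nothing. We define $e(a)$ even when it has a negative entry. The step is *enabled* at $a$ if $e(a)\in\mathbb N^m$ and, in case $\mathit{op}$ is a zero test, the tested entry of $a$ is $0$.

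On prefix sums, a step acts as follows:
$$
s_i(e(a))=\begin{cases}
s_i(a)&\text{if } i<j,\\
s_j(a)-1&\text{if } i=j,\\
s_{k+1}(a)+1&\text{if } j<i\le k+1,\\
s_i(a)+\varepsilon_i&\text{if } i>k+1.
\end{cases} \tag{4}
$$
Here $\varepsilon_i\in\{0,1,2\}$ depends only on $i$ and $\mathit{op}$.

**The potential.** For $a\in\mathbb Z^m$ define
$$\Psi(a)=\sum_{i=1}^m w_i\,2^{-s_i(a)}.$$
This is a price function.

**Claim 7.** *For every step $e$ and every $a\in\mathbb N^m$, we have $\Psi(e(a))>\Psi(a)$.*

*Proof.* Let $e=(j,\mathit{op})$. By (4), the summands with $i<j$ do not change, and the $j$th summand grows by $w_j2^{-s_j(a)}$. The summands with $i>j$ remain positive. Before the step their sum was at most
$$(w_{j+1}+\dots+w_m)\,2^{-s_j(a)}<w_j\,2^{-s_j(a)}.$$
So the gain exceeds the total loss. ∎

The *surcharge* of a step $e=(j,\mathit{op})$ is
$$\theta_e(a)=\begin{cases}2^{-s_{i-1}(a)}-2^{-s_i(a)}&\text{if }\mathit{op}\text{ is the zero test of }\mathsf a_i,\\ 0&\text{otherwise.}\end{cases}$$
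For $a\in\mathbb N^m$ it is nonnegative, and the surcharge of a zero test vanishes exactly when the tested entry is $0$. The *price* of $e$ is
$$\rho_e(a)=K\,\Psi(a)-\Psi(e(a))+\theta_e(a). \tag{5}$$

**Claim 8.** *For every step $e$, the function $\rho_e$ is a price function.*

*Proof.* By (4), we have $\Psi(e(a))=\sum_i w_i'\,2^{-s_i(a)}$, where
$$
w_i'=\begin{cases}
w_i&\text{if } i<j,\\
2w_j&\text{if } i=j,\\
0&\text{if } j<i\le k,\\
\tfrac12(w_{j+1}+\dots+w_{k+1})&\text{if } i=k+1,\\
2^{-\varepsilon_i}w_i&\text{if } i>k+1.
\end{cases}
$$
Each $w'_i$ is an integer between $0$ and $K$. The surcharge changes each coefficient by at most $1$. Hence the coefficient of $2^{-s_i(a)}$ in (5) is an integer between $4K-K-1\ge1$ and $K^2/2+1<M$. ∎

**Rounds.** We add the debt counter $\mathsf x$ and the tested counter $\mathsf z$.

> **Convention.** From now on, every increment or decrement of a scratch counter is implicitly followed by the same operation on $\mathsf z$.

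Thus $\mathsf z$ equals the sum of the scratch counters, and `zero? z` succeeds exactly in clean valuations. A step $e=(j,\mathit{op})$ is simulated by the following *round*.

```
Program R[e]
1: E[ρ_e]
2: loop   u_m -= 1    x -= K    v' += 1
3: loop   v' -= 1     x += 1
4: a_j -= 1    a_(j+1) += 2
5: for i = j+2, ..., k+1
6:     loop   a_i -= 1    a_(j+1) += 1
7: op                       (omitted if op is a zero test)
8: zero? z
```

We describe a clean valuation by the triple $(a,x,y)$ of the values of $(\mathsf a_1,\dots,\mathsf a_m)$, $\mathsf x$ and $\mathsf y$. Its *balance* is
$$y-\Psi(a)\,x.$$
Because of line 8, every complete run of a round ends in a clean valuation.

**Lemma 9.** *Suppose $\mathcal R[e]$ has a complete run from $(a,x,y)$ to $(a',x',y')$. Then the balance does not increase. If $x>0$ and the balance is unchanged, then $e$ is enabled at $a$, $a'=e(a)$, and $x'>0$.*

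*Proof.* Let $\tilde a$ be the value of $(\mathsf a_1,\dots,\mathsf a_m)$ after line 1. Lines 4–7 turn $\tilde a$ into $e(\tilde a)$, except that the loops in line 6 may stop early. Stopping early leaves tokens in later entries, which can only make prefix sums smaller. So $s_i(a')\le s_i(e(\tilde a))$ for all $i$. By Lemma 5(1) and (4), also $s_i(e(\tilde a))\le s_i(e(a))$. Since all weights are positive,
$$\Psi(a')\ge\Psi(e(a)),\qquad\text{with equality only if }a'=e(a). \tag{6}$$

Let $t$ be the number of iterations of line 2. We have
$$x-Kt\ge0,\qquad x'\ge(x-Kt)+t,\qquad y'\le y-\rho_e(a)\,t. \tag{7}$$
The first inequality holds because $\mathsf x$ stays nonnegative. The second holds because line 8 forces line 3 to empty $\mathsf v'$. The third follows from Lemma 5(2), since the exchanger delivered at least $t$ tickets.

Write $\Psi=\Psi(a)$ and $\Psi^e=\Psi(e(a))$. By (7) and (5),
$$
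\begin{aligned}
y'-\Psi^e x'&\le y-\big(K\Psi-\Psi^e+\theta_e(a)\big)\,t-\Psi^e(x-Kt)-\Psi^e t\\
&=(y-\Psi x)-\theta_e(a)\,t-(\Psi^e-\Psi)(x-Kt).
\end{aligned}
$$
Hence the balance drops by at least
$$\theta_e(a)\,t\;+\;(\Psi^e-\Psi)(x-Kt)\;+\;\big(\Psi(a')-\Psi^e\big)\,x'. \tag{8}$$
All three summands are nonnegative, by Claim 7, (6) and (7). This proves the first assertion.

Now assume that $x>0$ and the balance is unchanged, so that all three summands of (8) vanish. From the second and Claim 7 we get $x=Kt$. Hence $t>0$, and $x'>0$ by (7). From the first we get $\theta_e(a)=0$, so if $\mathit{op}$ is a zero test then the tested entry is $0$. From the third and (6) we get $a'=e(a)$. In particular $e(a)\in\mathbb N^m$, so $e$ is enabled at $a$. ∎

**Lemma 10.** *Let $e$ be enabled at $a$, and let $t\in\mathbb N$ be divisible by $2^{s_m(a)}M^m$. Then $\mathcal R[e]$ has a complete run*
$$\text{from }\ \big(a,\ Kt,\ \Psi(a)Kt\big)\quad\text{to}\quad\big(e(a),\ t,\ \Psi(e(a))\,t\big).$$

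*Proof.* As $e$ is enabled, $\theta_e(a)=0$. By (5),
$$\Psi(a)Kt-\rho_e(a)\,t=\Psi(e(a))\,t\ge0.$$
So Lemma 6 provides $t$ tickets and leaves credit $\Psi(e(a))t$. Iterate lines 2 and 3 exactly $t$ times each, and empty $\mathsf a_i$ in each loop of line 6. All scratch counters are then $0$, so the test in line 8 succeeds. ∎

**The simulating program.** Obtain $\widehat{\mathcal P}$ from $\mathcal P$ by replacing every operation $\mathit{op}$ with a nondeterministic choice among the rounds
$$\mathcal R[(1,\mathit{op})],\ \dots,\ \mathcal R[(k,\mathit{op})],$$
keeping the jumps. Let $W=w_1+\dots+w_m$, so that $\Psi(N,0,\dots,0)=W/2^N$. Define:

```
Program P'
1: a_1 += N    x += 2^N    y += W
2: loop   x += 2^N    y += W
3: P̂
4: E[Ψ]
5: loop   u_m -= 1    x -= 1
```

*Proof of Theorem 4.* Condition 2 trivially implies condition 3.

*Condition 3 implies condition 1.* Consider an $\{\mathsf x\}$-zeroing run of $\mathcal P'$ from $\mathbf 0$. After line 2 the valuation is clean, the debt is positive, and the balance is $0$. Every round starts and ends in a clean valuation, so by Lemma 9 the balance never increases during line 3.

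Let $(a,x,y)$ be the valuation on entering line 4. The run ends with $\mathsf x=0$, so the last exchanger delivers at least $x$ tickets. By Lemma 5(2), $y\ge\Psi(a)x$. The balance is thus nonnegative after the last round, and therefore no round has changed it.

By Lemma 9 and induction, the debt stays positive throughout line 3, and every round performs an enabled step exactly. The operations of these steps form a complete run of $\mathcal P$ from $\mathbf 0$. Their ticks form a sequence of enabled ticks from $(N,0,\dots,0)$, so there are at most $T_k(N)$ of them.

*Condition 1 implies condition 2.* Take a complete run of $\mathcal P$ from $\mathbf 0$ with $L\le T_k(N)$ operations, and pair them with $L$ enabled ticks from $(N,0,\dots,0)$. This gives steps $e_1,\dots,e_L$ and vectors $a^0,\dots,a^L\in\mathbb N^m$ such that $a^0=(N,0,\dots,0)$, each $e_h$ is enabled at $a^{h-1}$, and $a^h=e_h(a^{h-1})$. Let
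$$S=\max_h s_m(a^h),\qquad G=2^SM^m.$$

Since $S\ge N$, lines 1–2 can produce the valuation $(a^0,\,GK^L,\,\Psi(a^0)GK^L)$. Applying Lemma 10 to each step in turn, line 3 can end in $(a^L,\,G,\,\Psi(a^L)G)$. By Lemma 6, line 4 can produce exactly $G$ tickets and no other scratch tokens. Line 5 then clears the tickets and the debt, leaving $\mathsf x=\mathsf z=0$.

*The number of counters.* As written, $\mathcal P'$ has $k+11$ counters: the $k+3$ counters $\mathsf a_i$, five scratch counters, and $\mathsf x,\mathsf y,\mathsf z$.

After line 1, the counter $\mathsf a_1$ is incremented only in the first stage of an exchanger. Every exchanger is entered with $\mathsf r=0$, so those increments only return tokens taken from $\mathsf a_1$ in the same stage. Hence $\mathsf a_1\le N$ in every run from $\mathbf 0$. Like the bounded counter in [11], it can be stored in the control, by taking $N+1$ copies of the program. This leaves $k+10$ counters.

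For fixed $k$, the resulting program is computable in time polynomial in $|\mathcal P|$ and $2^N$. ∎

## 6 Hardness of the reachability problem (Proof of Theorem 1)

Fix $k\ge3$ and a problem $\mathcal L\in\mathcal F_k$. It is decided by a deterministic Turing machine in time $A_k(p(|\omega|))$ on input $\omega$, for some $p\in\mathcal{FF}_{k-1}$.

Minsky's simulation of Turing machines by two-counter machines [14] has elementary overhead. So from $\omega$ we can compute, in elementary time, a program $\mathcal P_\omega$ with two zero-tested counters that has the following properties.

- If $\omega\notin\mathcal L$, then $\mathcal P_\omega$ has no complete run from $\mathbf 0$.
- If $\omega\in\mathcal L$, then it has one whose length is bounded by a fixed tower of exponentials in $A_k(p(|\omega|))+|\omega|$.

Since $k\ge3$, we have
$$A_k(n+1)=A_{k-1}(A_k(n))\ge2^{A_k(n)}.$$
The length bound is therefore at most $A_k(n)$ for $n=p(|\omega|)+|\omega|+c$, where $c$ is a constant depending only on $\mathcal L$.

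Let $N=n+3$. By Claim 3, we have $\omega\in\mathcal L$ if and only if $\mathcal P_\omega$ has a complete run from $\mathbf 0$ with at most $T_k(N)$ operations. By Theorem 4, this holds if and only if $\mathcal P_\omega'$ has an $\{\mathsf x\}$-zeroing run from $\mathbf 0$.

The program $\mathcal P'_\omega$ has $k+10$ counters and one zero test. It is computed in time elementary in $p(|\omega|)+|\omega|$, so the reduction belongs to $\mathcal{FF}_{k-1}$. This proves Theorem 1. ∎

*Proof of Corollary 2.* We use the standard replacement of a zero test by a reset or a transfer; see, for example, [1]. Add a fresh counter $\mathsf z'$ to $\mathcal P'_\omega$, and ask for an $\{\mathsf x,\mathsf z'\}$-zeroing run.

For transfers, replace each zero test by the transfer of $\mathsf z$ to $\mathsf z'$. For resets, repeat on $\mathsf z'$ every increment and decrement of $\mathsf z$, and replace each zero test by the reset of $\mathsf z$. Then $\mathsf z'-\mathsf z$ is the total amount erased so far.

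In both cases, a run that ends with $\mathsf z'=0$ has $\mathsf z=0$ at every replaced test. It therefore yields an $\{\mathsf x\}$-zeroing run of $\mathcal P_\omega'$. Conversely, an $\{\mathsf x,\mathsf z\}$-zeroing run of $\mathcal P'_\omega$ yields an $\{\mathsf x,\mathsf z'\}$-zeroing run of the modified program. The equivalence of the three conditions in Theorem 4 completes the proof. ∎

## 7 Final remarks

We have shown that, with one zero test, each additional counter raises the lower bound by a full level. The fast-growing hierarchy is strict [16]. So in dimension $d\ge13$, reachability with one zero test does not belong to $\mathcal F_{d-11}$. Any argument that places plain VASS substantially below the $\mathcal F_d$ bound of [8] must use a property that a single zero test destroys. We have not tried to optimise the additive constant.

The construction does not carry over to plain VASS, for two reasons. First, the proof of Lemma 5 lets the worth of scratch tokens fall during a round, and the next round starts from the original worths. This is sound only if no scratch token survives. Otherwise a token obtained cheaply in the last stage could be spent in the first stage of the next round.

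Second, all the counters $\mathsf a_i$ share the buffer $\mathsf r$. Within a round, tokens left in it can only move to less significant positions, which is a loss. Between rounds they could move to the most significant position, which would be a gain. The test of $\mathsf z$ rules out both. Whether plain VASS can manage with fewer than two counters per level is not decided here.
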